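\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\title[Betti numbers of $n+1$ powers in arbitrary degrees]{Betti numbers of $n+1$ powers of general linear forms in arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the graded Betti numbers of every ideal generated by $n+1$ powers of general linear forms in $n$ variables, in characteristic zero and with no condition on the exponents. We do the same for the Artinian Gorenstein algebras linked to these ideals, and we decide which of the ideals are level. By a deformation argument we then show that for $n\ge4$ a generic ideal generated by $n+1$ forms is level, apart from one explicit family of degrees. This completes the determination of the Betti numbers of five generic forms in four variables.
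\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero, let $R=k[x_1,\dots,x_n]$, and let $I=(\ell_1^{d_1},\dots,\ell_{n+1}^{d_{n+1}})$ for general linear forms $\ell_i$. Put $t=\sum_i(d_i-1)$. For odd $t$ the Betti numbers of $R/I$ are forced by the Koszul complex and the Hilbert series \cite{MMN,PR}. For even $t$ they were found by Diethorn et al.\ \cite{D1} when all generators are squares, and by Dannetun \cite{Dan} when at least one generator is a square. Dannetun asks how far the method extends, and observes that his formula has no direct analogue for five cubes in four variables.

In this paper we remove the hypothesis on the exponents. Theorem~\ref{thm:main} gives the Betti table of $R/I$ for all remaining degrees, and Theorem~\ref{thm:G} gives the table of each linked Gorenstein algebra. The answer is governed by the smallest even exponent, or by the largest exponent if all are odd. Without a square the algebra $R/I$ need not be level, and Corollary~\ref{cor:level} says exactly when it is.

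The last section concerns generic forms. We prove that for $n\ge4$ and $2\le d_1\le\dots\le d_{n+1}$, a generic ideal generated by forms of these degrees fails to be level if and only if
\[
d_1\ge3\quad\text{and}\quad d_{n+1}=d_1+\dots+d_n-n-1 .
\]
Levelness was proved for $n+1$ quadrics in \cite{D2}, and in the presence of one quadric in \cite{Dan}. The general statement cannot be obtained by semicontinuity alone, because the powers may have an extra socle element. We show that this element does not survive a first order deformation.

\subsection{Background and motivation}

Migliore and Mir\'o-Roig \cite{MM} began the study of the resolution of $n+1$ generic forms. Among other cases they settled $n=3$, and $n=4$ provided that $t$ is odd or $d_2+d_3+d_4<d_1+d_5+4$. They conjectured that no redundant summands occur when all degrees are equal. Our results settle $n=4$ for all degrees, and prove the conjecture for $n=4$. For $n\ge5$ and even $t$ we do not determine the whole table of a generic ideal. There Theorem~\ref{thm:main} gives upper bounds, and Theorem~\ref{thm:generic} determines the second and the last module of the resolution.

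Our starting point is the lifting of $R/I$ to a set of points constructed in \cite{Dan}, which extends that of \cite{D1}. In those papers the deformation parameter is the square among the generators. We use the same products of linear forms and the same kind of point count, but we adjoin the parameter as a new variable of degree two and regard the lift as a module over $R$. This lowers the regularity by one, so that only one row of the Betti table is unknown instead of two. For equal exponents, the same sets of points are studied by Libman and Miller \cite{LM} in the language of orbit harmonics. The $\sltwo$-action used in Section~\ref{sec:generic} is classical in this subject; see \cite{Wat,KW}.

\section{Preliminaries}

Let $n\ge2$, $N=n+1$ and $\m=(x_1,\dots,x_n)$. After changing coordinates and rescaling we have $\ell_1+\dots+\ell_N=0$, and any $n$ of the $\ell_i$ form a basis of $R_1$. A linear generator only reduces the number of variables, so we take all $d_i\ge2$. We write
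\[
m_i=d_i-1,\qquad m(S)=\sum_{i\in S}m_i\quad\text{for }S\subseteq\{1,\dots,N\},\qquad A=R/I .
\]
The coefficient of $T^j$ in a series $p$ is denoted $[T^j]p$.

For a graded $R$-module $M$ put $\cT_{i,r}(M)=\Tor_i^R(M,k)_{i+r}$. Its dimension $\beta_{i,i+r}(M)$ is the entry in column $i$ and row $r$ of the Betti table. If $M$ has finite length and $M^\vee$ is its graded $k$-dual, then the self-duality of the Koszul complex gives natural isomorphisms
\begin{equation}\label{eq:dual}
\cT_{i,r}(M^\vee)\cong\cT_{n-i,-r}(M)^* .
\end{equation}
The space $\cT_{n,r}(M)$ is the socle of $M$ in degree $r$. An Artinian algebra is level if its socle lies in one degree.

Let $P=k[y_1,\dots,y_N]$, $e=y_1+\dots+y_N$ and $B=P/(y_1^{d_1},\dots,y_N^{d_N})$. Then $R=P/(e)$ and $A=B/eB$.

\begin{theorem}[\cite{Sta,Wat}]\label{thm:SLP}
Multiplication by any power of $e$ has maximal rank on $B$ in every degree.
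\end{theorem}

It follows that $A$ has the smallest Hilbert function among quotients of $R$ by forms of degrees $d_1,\dots,d_N$. The tuples of forms with this Hilbert function form a non-empty open set $\mathcal U$, on which the Betti numbers are upper semicontinuous.

If $2m_i\ge t$ for some $i$, then the $i$-th generator is redundant and the ideal is a complete intersection, both for powers and for generic forms. If this does not happen and $t$ is odd, then for powers and for generic forms the Betti table agrees with that of the Koszul complex outside the last row, the algebra is level, and the Betti numbers of the linked Gorenstein algebras are known. See \cite{MMN,PR} and \cite[Theorem~2.7, Corollary~2.8, Proposition~2.10]{Dan}. We therefore assume from now on that
\begin{equation}\label{eq:standing}
t=2s\quad\text{and}\quad m_i<s\ \text{ for all }i .
\end{equation}
By Theorem~\ref{thm:SLP}, the Hilbert series of $A$ is then
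\[
H(T)=\sum_{j=0}^s(\dim B_j-\dim B_{j-1})T^j,
\]
a polynomial of degree $s$ with $H(1)=\dim B_s$.

\begin{lemma}\label{lem:compare}
Let $\cK$ be a finite complex of graded free $R$-modules with homology only in positions $0$ and $1$, and suppose that $H_1(\cK)$ vanishes in degrees $\le s$. Then the natural map
\[
H_i(\cK\otimes_Rk)_{i+r}\longrightarrow\cT_{i,r}(H_0(\cK))
\]
is bijective for $r\le s-2$ and injective for $r=s-1$. Its cokernel always embeds in $\cT_{i-2,r+2}(H_1(\cK))$.
\end{lemma}

\begin{proof}
The hyper-Tor spectral sequence has two rows, and gives exact sequences
\[
\cT_{i-1,r+1}(H_1)\to H_i(\cK\otimes_Rk)_{i+r}\to\cT_{i,r}(H_0)\to\cT_{i-2,r+2}(H_1).
\]
The Betti table of $H_1$ is zero in rows $\le s$.
\end{proof}

Let $\kappa_{i,r}$ be the number of $i$-element subsets $S\subseteq\{1,\dots,N\}$ with $m(S)=r$. By \eqref{eq:standing}, $\kappa_{n,r}=0$ for $r\le s$. The first assertion of the next lemma is well known; see \cite{PR}.

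\begin{lemma}\label{lem:koszul}
Let $(g_1,\dots,g_N)\in\mathcal U$ and $A'=R/(g_1,\dots,g_N)$. The Koszul complex on the $g_i$ satisfies the hypotheses of Lemma~\ref{lem:compare}, and so $\beta_{i,i+r}(A')=\kappa_{i,r}$ for $r\le s-2$. The socle of $A'$ lies in degrees $s-1$ and $s$, and
\[
\beta_{n,n+s-1}(A')\le\beta_{2,s+2}(A').
\]
\end{lemma}

\begin{proof}
The ideal has grade $n$. Hence the Koszul homology vanishes in positions $\ge2$, and
\[
H_1\cong\Ext^n_R(A',R)(-\textstyle\sum d_i)\cong(A')^\vee(-2s-1),
\]
which starts in degree $s+1$. Since $\kappa_{n,r}=0$ for $r\le s$, there is no socle in degrees $\le s-2$, and $\cT_{n,s-1}(A')$ embeds in $\cT_{n-2,s+1}(H_1)$. By \eqref{eq:dual} the last space is $\cT_{2,s}(A')^*$.
\end{proof}

\section{Resolutions of $R/I$ and $R/G$}

There are two cases, and we number the generators accordingly.
\begin{itemize}
\item[(E)] Some $d_i$ is even. Then $d_1$ is the smallest even exponent.
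\item[(O)] All $d_i$ are odd. Then $d_1$ is the largest exponent.
\end{itemize}
The plan is to write $A=L/qL$ with $q$ a regular element of degree two. We compute the Betti table of $L$ over $R$, and then read off row $s$ of the table of $A$.

Let $z$ be a new variable of degree one and put $q=z^2$. The products
\[
F_i=\prod_{j=0}^{m_i}\bigl(\ell_i-(m_i-2j)z\bigr)
\]
are even in $z$, so they lie in $R[q]$. Put $L=R[q]/(F_1,\dots,F_N)$, so that $L/qL=A$. If $d_1=2$, then $F_1=\ell_1^2-q$ and $L$ is the lift used in \cite{Dan}. Let
\[
X=\{v\in k^n:\ \ell_i(v)\in\{m_i,m_i-2,\dots,-m_i\}\text{ for all }i\}.
\]
Then $X=-X$, and $0\in X$ exactly in case (O). Setting $q=1$ turns an element of $L_j$ into a function on $X$ of parity $(-1)^j$.

\begin{lemma}\label{lem:free}
The $k[q]$-module $L$ is free. The map from $L_j$ to the functions on $X$ of parity $(-1)^j$ is injective for all $j$, and bijective for $j\ge s-1$.
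\end{lemma}

\begin{proof}
Writing $\ell_i(v)=2a_i-m_i$ identifies $X$ with the exponent vectors of the monomial basis of $B_s$. Hence $|X|=\dim A$. The graded $k[q]$-module $L$ is a direct sum of $\dim A$ cyclic modules, and $\dim L/(q-1)L$ of them are free. Since $L/(q-1)L$ maps onto the ring $k^X$ of functions on $X$, all summands are free and $L/(q-1)L=k^X$. This gives injectivity. Surjectivity holds for large $j$. It then holds for all $j\ge s-1$, because $A_{j+2}=0$ makes $q\colon L_j\to L_{j+2}$ bijective.
\end{proof}

Let $\cK$ be the Koszul complex on $F_1,\dots,F_N$ over $R[q]$, with exterior generators $\eps_1,\dots,\eps_N$. We regard it as a complex of free $R$-modules, and put $E_{i,r}=H_i(\cK\otimes_Rk)_{i+r}$. Define integers $\tau_{i,r}$ by
\[
\sum_{i,r}\tau_{i,r}U^iT^r=
\begin{cases}
\dfrac{1-T^{d_1}}{1-T^2}\displaystyle\prod_{j=2}^N(1+UT^{m_j})&\text{in case (E),}\\[3ex]
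\dfrac{1}{1-T^2}\displaystyle\prod_{j=1}^N(1+UT^{m_j})&\text{in case (O).}
\end{cases}
\]

\begin{lemma}\label{lem:low}
We have $\dim E_{i,r}=\tau_{i,r}$. The map $E_{i,r}\to\cT_{i,r}(L)$ is injective for $r=s-1$. It is bijective for $r\le s-2$ and for $(i,r)=(1,s-1)$.
\end{lemma}

\begin{proof}
Modulo $\m$, the form $F_j$ is zero if $d_j$ is odd, and is $c_jq^{d_j/2}$ with $c_j\ne0$ if $d_j$ is even. In case (O) this gives $E=k[q]\otimes\bigwedge(\eps_1,\dots,\eps_N)$. In case (E), for $j\ge2$ put $\eps_j'=\eps_j$ if $d_j$ is odd, and $\eps_j'=\eps_j-(c_j/c_1)q^{(d_j-d_1)/2}\eps_1$ if $d_j$ is even. These elements are cycles, so
\[
E=k[q]/(q^{d_1/2})\otimes\textstyle\bigwedge(\eps_2',\dots,\eps_N').
\]
The $j$-th exterior generator lies in row $m_j$, which proves the first claim.

The complex $\cK/q\cK$ is the Koszul complex on the generators of $I$, and $H_i(\cK)/qH_i(\cK)$ embeds in its $i$-th homology. By Lemma~\ref{lem:koszul} and Nakayama's lemma, $\cK$ satisfies the hypotheses of Lemma~\ref{lem:compare}. That lemma gives the other claims.
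\end{proof}

Let $Z\subset L$ be the ideal spanned by the homogeneous elements that vanish on $X\setminus\{0\}$, and put $\overline L=L/Z$. Define
\[
\Pi(T)=\frac{(1-T)^n}{1-T^2}\cdot
\begin{cases}
H(T)&\text{in case (E),}\\
H(T)-T^{2\lfloor s/2\rfloor}&\text{in case (O).}
\end{cases}
\]
Put $\gamma_i=0$ for $i<0$, and for $i\ge0$ put
\begin{equation}\label{eq:gamma}
\gamma_i=(-1)^i[T^{i+s-1}]\Pi(T)-\sum_{a\ge1}(-1)^a\tau_{i+a,\,s-1-a}.
\end{equation}

\begin{lemma}\label{lem:high}
\begin{enumerate}
\item We have $\cT_{i,r}(\overline L)=0$ if $r\ge s$ or $i=n$.
\item In case (E), $Z=0$. In case (O), $Z=k[q]\delta$, where $\m\delta=0$ and $\deg\delta=2\lfloor s/2\rfloor$, and the sequences
\[
0\to\cT_{i,r}(Z)\to\cT_{i,r}(L)\to\cT_{i,r}(\overline L)\to0
\]
are exact. In case (O) and for $r\ge s$, evaluation at the origin identifies $\cT_{i,r}(L)$ with $k[q]_r\otimes\bigwedge^iR_1$.
\item We have $\dim\cT_{i,s-1}(\overline L)=\gamma_i$.
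\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $w\in R_1$ with no zero on $X\setminus\{0\}$. It is regular on $\overline L$. The involution $v\mapsto-v$ acts freely on $X\setminus\{0\}$, so Lemma~\ref{lem:free} gives $\dim\overline L_j=|X\setminus\{0\}|/2$ for all $j\ge s-1$. Hence $\overline L/w\overline L$ vanishes in degrees $\ge s$. Now use $\Tor^R(\overline L,k)=\Tor^{R/(w)}(\overline L/w\overline L,k)$.

(2) Case (E) is clear. In case (O), $Z=k[q]\delta$, where $\delta$ represents the characteristic function of the origin in the least possible degree $\rho$. The number $\rho$ is even, and $\rho\le2\lfloor s/2\rfloor$ by Lemma~\ref{lem:free}. Since $\m\delta=0$, we have $\cT_{n,\rho}(L)\ne0$. As $\tau_{n,r}=0$ for $r\le s$, Lemma~\ref{lem:low} forces $\rho\ge s-1$. Thus $\rho=2\lfloor s/2\rfloor$.

Evaluation at the origin is the map $L\to L/\m L=k[q]$. Its restriction to $Z$ is injective, and is bijective in degrees $\ge s$. Both $Z$ and $k[q]$ are killed by $\m$, so the composite
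\[
\cT_{i,r}(Z)\to\cT_{i,r}(L)\to\cT_{i,r}(k[q])=k[q]_r\otimes\textstyle\bigwedge^iR_1
\]
is injective, and is bijective for $r\ge s$. Together with (1), this proves the remaining statements.

(3) By Lemma~\ref{lem:free} and (2), the series $\Pi(T)$ is $(1-T)^n$ times the Hilbert series of $\overline L$. So it equals $\sum(-1)^i\beta_{i,j}(\overline L)T^j$. Rows $\le s-2$ of the table of $\overline L$ are given by $\tau$, by (2) and Lemma~\ref{lem:low}. Rows $\ge s$ vanish by (1). Now compare coefficients of $T^{i+s-1}$.
\end{proof}

One more computation is needed in case (O). For $S\subseteq\{1,\dots,N\}$ write $\eps_S$ and $\ell_S$ for the exterior products of the $\eps_j$ and of the $\ell_j$ over $j\in S$. The $\ell_S$ with $1\notin S$ form a basis of $\bigwedge R_1$.

\begin{lemma}\label{lem:image}
Assume case (O) with $s$ even, and identify $\cT_{i,s}(L)$ with $\bigwedge^iR_1$. The map $E_{i,s}\to\cT_{i,s}(L)$ sends $q^{(s-m(S))/2}\eps_S$ to a non-zero multiple of $\ell_S$. The image $W_i$ of $q\colon\cT_{i,s-2}(L)\to\cT_{i,s}(L)$ has the basis
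\[
\{\ell_S:\ |S|=i,\ 1\notin S,\ m(S)\le s-2\}.
\]
\end{lemma}

\begin{proof}
Write $F_j=\ell_jF_j'$. Modulo $\m$, the form $F_j'$ is a non-zero multiple of $q^{m_j/2}$. The Koszul complex $R[q]\otimes\bigwedge R_1$ resolves $k[q]$, and the algebra map $\eps_j\mapsto F_j'\otimes\ell_j$ lifts evaluation at the origin. Reducing it modulo $\m$ proves the first claim.

By Lemma~\ref{lem:low}, $W_i$ is therefore spanned by all $\ell_S$ with $|S|=i$ and $m(S)\le s-2$. If $1\in S$, substitute $\ell_1=-\sum_{j\ge2}\ell_j$. This does not increase $m(S)$, since $m_1$ is maximal.
\end{proof}

In case (O) with $s$ even, let $\alpha_i$ be the number of $i$-element subsets $S\subseteq\{2,\dots,N\}$ with $m(S)\ge s$. In all other cases put $\alpha_i=0$. We can now state the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}. Then $\beta_{i,i+r}(R/I)=\kappa_{i,r}$ for $r\le s-2$, and $\beta_{i,i+r}(R/I)=0$ for $r>s$. The remaining two rows are
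\begin{align*}
\beta_{i,i+s}(R/I)&=\gamma_{i-1}+\alpha_i,\\
\beta_{i,i+s-1}(R/I)&=\gamma_{i-2}+\alpha_{i-1}+(-1)^i[T^{i+s-1}]\bigl((1-T)^nH(T)\bigr)\\
&\qquad-\sum_{a\ge1}(-1)^a\kappa_{i+a,\,s-1-a},
\end{align*}
where $\gamma_i$ is given by \eqref{eq:gamma}.
\end{theorem}

\begin{proof}
Rows $\le s-2$ are given by Lemma~\ref{lem:koszul}, and rows $>s$ vanish because $A_j=0$ for $j>s$. By Lemma~\ref{lem:free}, the sequence $0\to L(-2)\xrightarrow{q}L\to A\to0$ is exact. It yields exact sequences
\begin{equation}\label{eq:les}
\cT_{i,r-2}(L)\xrightarrow{q}\cT_{i,r}(L)\to\cT_{i,r}(A)\to\cT_{i-1,r-1}(L)\xrightarrow{q}\cT_{i-1,r+1}(L).
\end{equation}
Take $r=s$ and apply Lemma~\ref{lem:high}.

In case (E) the second and fifth terms vanish. Thus $\cT_{i,s}(A)\cong\cT_{i-1,s-1}(L)$, which has dimension $\gamma_{i-1}$.

In case (O) with $s$ odd, the second term vanishes. The last map sends the subspace $\cT_{i-1,s-1}(Z)$ isomorphically onto the fifth term. Its kernel is therefore isomorphic to $\cT_{i-1,s-1}(\overline L)$, which has dimension $\gamma_{i-1}$.

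In case (O) with $s$ even, the fifth term vanishes, and the fourth has dimension $\gamma_{i-1}$ because $Z_{s-1}=0$. The cokernel of the first map is $\bigwedge^iR_1/W_i$, which has dimension $\alpha_i$ by Lemma~\ref{lem:image}.

This gives row $s$. Row $s-1$ follows by comparing coefficients of $T^{i+s-1}$ in $(1-T)^nH(T)=\sum(-1)^i\beta_{i,j}(A)T^j$.
\end{proof}

Two entries of the table have a simple description.

\begin{corollary}\label{cor:level}
Assume \eqref{eq:standing}. For $a\in\{0,2\}$ let $\mu_a$ be
\begin{itemize}
\item in case (E), the number of $j\ge2$ for which $m_1+m_j-s$ is even and at least $a$;
\item in case (O) with $s$ odd, the number $1$;
\item in case (O) with $s$ even, the number of pairs $2\le j<j'$ with $m_j+m_{j'}\ge s+a$.
\end{itemize}
Then $\beta_{2,s+2}(R/I)=\mu_0$ and $\beta_{n,n+s-1}(R/I)=\mu_2$. In particular, $R/I$ is level if and only if $\mu_2=0$. Moreover $\mu_2\le1$, and $\mu_0\le1$ if $n\ge4$.
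\end{corollary}

\begin{proof}
We have $\beta_{2,s+2}(A)=\gamma_1+\alpha_2$, and Lemmas~\ref{lem:low} and~\ref{lem:high} give $\gamma_1=\tau_{1,s-1}-n\dim Z_{s-1}$. In case (E), $\tau_{1,s-1}$ counts the $j\ge2$ with $s-1-m_j\in\{0,2,\dots,m_1-1\}$, and there are $\mu_0$ of these. In case (O) we get $\gamma_1=N-n=1$ for odd $s$, and $\gamma_1=0$, $\alpha_2=\mu_0$ for even $s$.

Next take $(i,r)=(n,s-1)$ in \eqref{eq:les}. The first term is zero and the second is $Z_{s-1}$. Thus
\[
\beta_{n,n+s-1}(A)=\dim Z_{s-1}+\dim\ker\bigl(q\colon E_{n-1,s-2}\to\cT_{n-1,s}(L)\bigr).
\]
In case (E) this is $\tau_{n-1,s-2}$. The subset of $\{2,\dots,N\}$ omitting $j$ contributes to this number exactly when $m_1+m_j-s-2\in\{0,2,\dots,m_1-1\}$, so we get $\mu_2$. In case (O) with $s$ odd, $E_{n-1,s-2}=0$ and we get $1$. In case (O) with $s$ even, Lemma~\ref{lem:image} shows that we get the number of $S$ with $1\in S$, $|S|=n-1$ and $m(S)\le s-2$. Passing to complements gives $\mu_2$.

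Suppose finally that $\mu_a\ge2$. We claim that there are two disjoint pairs $S$ with $m(S)\ge s+a$. In case (E), let $j$ and $j'$ both be counted. Then $m_1+m_j+m_{j'}$ is odd, so there is a fourth index $p$ with $m_p$ odd, and hence $m_p\ge m_1$. Take $\{1,j\}$ and $\{p,j'\}$. In case (O), take two counted pairs, and if they share an index, replace it by $1$ in one of them. This proves the claim. Since $t=2s$, it forces $a=0$ and $N=4$.
\end{proof}

For instance, if $n\ge3$ and all exponents equal $d$, then $R/I$ fails to be level exactly when $n$ is even and $d\equiv3\pmod4$.

We turn to the linked algebras. Fix an index $u$ and put
\[
J=(\ell_j^{d_j}:j\ne u),\qquad G=J:(\ell_u^{d_u}),\qquad c=s-m_u .
\]
Then $R/G$ is Artinian Gorenstein with socle degree $2c-1$. If several exponents equal $d_1$, we choose the numbering so that $u\ne1$ in case (E), and so that $u=1$ in case (O) whenever $d_u=d_1$. Let $\kappa^u_{i,r}$ count the $i$-element sets $S$ with $u\notin S$ and $m(S)=r$. Let $\sigma_i$ count the $i$-element sets $S$ with $u\notin S$ and $m(S)=s$ that contain $1$ in case (E), and that do not contain $1$ in case (O).

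\begin{theorem}\label{thm:G}
Assume \eqref{eq:standing}. Then $\beta_{i,i+r}(R/G)=\kappa^u_{i,r}$ for $r\le c-2$, and
\[
\beta_{i,i+c-1}(R/G)=\kappa^u_{i,c-1}+\gamma_{n-i}+\alpha_{n+1-i}-\sigma_{n+1-i}.
\]
The other rows follow from the symmetry $\beta_{i,j}=\beta_{n-i,\,n+2c-1-j}$.
\end{theorem}

\begin{proof}
The complete intersection $C=R/J$ has socle degree $s+c$. Hence $G/J\cong A^\vee(-s-c)$, and the inclusion $G/J\to C$ is dual to the projection $C\to A$. Since $G/J$ starts in degree $c$, the tables of $C$ and $R/G$ agree in rows $\le c-2$, and there is an exact sequence
\[
0\to\cT_{i,c-1}(C)\to\cT_{i,c-1}(R/G)\to\cT_{i-1,c}(G/J)\to\cT_{i-1,c}(C).
\]
By \eqref{eq:dual}, the last map is dual to $\cT_{n+1-i,s}(C)\to\cT_{n+1-i,s}(A)$. By Theorem~\ref{thm:main}, it remains to show that $\cT_{i,s}(C)\to\cT_{i,s}(A)$ has rank $\sigma_i$ for all $i$.

Let $\Lambda=\bigwedge(\eps_1,\dots,\eps_N)=(\cK/q\cK)\otimes_Rk$, graded by columns and rows as before. Then $\Tor^R(C,k)$ is the subalgebra generated by the $\eps_j$ with $j\ne u$, and our map is a restriction of $\Lambda_{i,s}\to\cT_{i,s}(A)$. The long exact sequence of $0\to\cK(-2)\to\cK\to\cK/q\cK\to0$, tensored with $k$, maps to \eqref{eq:les}.

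In case (E), the maps $\cT_{i,s}(A)\to\cT_{i-1,s-1}(L)$ and $E_{i-1,s-1}\to\cT_{i-1,s-1}(L)$ are injective. So the kernel of $\Lambda_{i,s}\to\cT_{i,s}(A)$ is the kernel of $\Lambda_{i,s}\to E_{i-1,s-1}$, that is, the image of $E_{i,s}$. The image of $E$ in $\Lambda$ is the subalgebra generated by the classes of $\eps_2',\dots,\eps_N'$. The class of $\eps_j'$ is $\eps_j-\eps_1$ if $d_j=d_1$, and $\eps_j$ otherwise. If $u\ne1$, then $\Tor^R(C,k)$ is the exterior algebra on $\eps_1$ and the classes $\eps_j'$ with $j\ne1,u$. The rank is the number of its basis monomials in position $(i,s)$ that involve $\eps_1$, which is $\sigma_i$. If $u=1$, then no other exponent equals $d_1$, and the rank is $0=\sigma_i$.

In case (O) with $s$ odd we have $\Lambda_{i,s}=0$ and $\sigma_i=0$. For even $s$, Lemma~\ref{lem:image} shows that $\eps_S$ maps to a non-zero multiple of the class of $\ell_S$ in $\bigwedge^iR_1/W_i\subseteq\cT_{i,s}(A)$. The classes with $1,u\notin S$ and $m(S)=s$ are independent. Suppose that $1\in S$, $u\notin S$ and $m(S)=s$. Then $m_u<m_1$ by our numbering. After substituting $\ell_1=-\sum_{j\ge2}\ell_j$, only the terms with $m_j=m_1$ survive modulo $W_i$, and these do not involve $\ell_u$. So the rank is again $\sigma_i$.
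\end{proof}

\begin{example}
For five cubes in four variables we are in case (O) with $s=5$, and
\[
\Pi(T)=1+T^2-5T^3-T^5+10T^6-6T^7 .
\]
Thus $(\gamma_1,\gamma_2,\gamma_3)=(1,10,6)$. The non-zero rows of the Betti table are shown on the left below. They agree with the computer calculation in \cite[Example~3.13]{Dan}.

For six fourth powers in five variables we are in case (E) with $s=9$, and
\[
\Pi(T)=1+T^2-5T^4-5T^6+10T^8+44T^{10}-80T^{11}+34T^{12}.
\]
Thus $(\gamma_2,\gamma_3,\gamma_4)=(44,80,34)$, which gives the table on the right.
\[
\begin{matrix}
 &0&1&2&3&4\\
0:&1&.&.&.&.\\
2:&.&5&.&.&.\\
4:&.&.&16&10&1\\
5:&.&.&1&10&6
\end{matrix}
\qquad\qquad
\begin{matrix}
 &0&1&2&3&4&5\\
0:&1&.&.&.&.&.\\
3:&.&6&.&.&.&.\\
6:&.&.&15&.&.&.\\
8:&.&.&34&80&34&.\\
9:&.&.&.&44&80&34
\end{matrix}
\]
\end{example}

\section{The level property for generic ideals}\label{sec:generic}

The goal of this section is the following result.

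\begin{theorem}\label{thm:generic}
Let $n\ge4$, assume \eqref{eq:standing}, and let $A'$ be the quotient of $R$ by generic forms of degrees $d_1,\dots,d_N$.
\begin{enumerate}
\item If all $d_i<s$, then $\beta_{2,s+2}(A')=0$ and $A'$ is level.
\item If some $d_u=s$, then $\beta_{2,s+2}(A')=1$. In this case $A'$ is level if some $d_i$ equals $2$, and $\beta_{n,n+s-1}(A')=1$ otherwise.
\end{enumerate}
\end{theorem}

We first describe $\beta_{2,s+2}$ by linear equations. Let $B'$ be a quotient of $P$ by a regular sequence of degrees $d_1,\dots,d_N$. Let $\theta_1,\dots,\theta_N$ be the basis of $P_1^*$ dual to $y_1,\dots,y_N$. We write elements of $\bigwedge^2P_1^*\otimes B'_s$ as $\omega=\sum_{a<b}\theta_a\theta_b\,\omega_{ab}$, and put $\omega_{ba}=-\omega_{ab}$ and $\omega_{aa}=0$. Let $\Omega(B')$ be the space of solutions of
\begin{equation}\label{eq:omega}
e\,\omega_{ab}=0,\qquad\sum_b\omega_{ab}=0,\qquad\Bigl(\sum_a\theta_ay_a\Bigr)\omega=0 .
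\end{equation}

\begin{lemma}\label{lem:omega}
If $A'=B'/eB'$ vanishes in degree $s+1$, then $\dim\Omega(B')=\beta_{2,s+2}(A')$.
\end{lemma}

\begin{proof}
The space $\cT_{2,s}(A')$ is the cokernel of the Koszul differential $\bigwedge^3R_1\otimes A'_{s-1}\to\bigwedge^2R_1\otimes A'_s$. Since $B'$ is Gorenstein with socle degree $2s$, the dual of $A'_j$ is the kernel of $e$ on $B'_{2s-j}$. So the first two equations in \eqref{eq:omega} cut out $\bigwedge^2R_1^*\otimes(A'_s)^*$. The third says that $\omega$ is killed by the transpose of the differential.
\end{proof}

Write $B=V_1\otimes\dots\otimes V_N$ with $V_a=k[y_a]/(y_a^{d_a})$. Let $e,h,f$ be the standard basis of $\sltwo$, and let $V(\nu)$ be the irreducible module of highest weight $\nu$. We make $V_a$ into $V(m_a)$, with $e$ acting as $y_a$ and with $y_a^j$ of weight $2j-m_a$. For $\xi\in\sltwo$, let $\xi_a$ denote the action on the $a$-th factor. We write $\xi$ for the diagonal action, which agrees with our earlier use of $e$.

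The kernel of $e$ on $B_s$ is the space $\mathcal I$ of invariants. Applying $f$ repeatedly to the last equation in \eqref{eq:omega} shows that every $\omega\in\Omega(B)$ satisfies
\begin{equation}\label{eq:cyc}
\xi_p\omega_{ab}+\xi_a\omega_{bp}+\xi_b\omega_{pa}=0\qquad\text{for all }\xi\in\sltwo\text{ and all distinct }a,b,p .
\end{equation}
The operators
\[
C_{ip}=h_ih_p+2e_if_p+2f_ie_p\qquad(i\ne p)
\]
commute with the diagonal action. Recall that $V_i\otimes V_j$ is the sum of the $V(\nu)$ with $\nu=|m_i-m_j|,|m_i-m_j|+2,\dots,m_i+m_j$. Let $\pi^{ij}_\nu$ be the corresponding projections, acting on $B$.

\begin{lemma}\label{lem:obstruction}
Suppose that $\Omega(B)=k\omega$ with $\omega\ne0$, and that $\beta_{2,s+2}>0$ on all of $\mathcal U$. Then
\[
[C_{ip},\pi^{ij}_\nu]\,\omega_{ab}=0
\]
for all $\nu$ and all distinct indices $i,j,p,a,b$.
\end{lemma}

\begin{proof}
We first construct a deformation of $B$. Put $\Phi=\pi^{ij}_\nu$ and $Y_\xi=[\xi_i,\Phi]$. The operators $Y_\xi$ act only on the factors $i$ and $j$, and $[\zeta,Y_\xi]=Y_{[\zeta,\xi]}$ for the diagonal action of $\zeta$. Define operators of degree one on $B$ by
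\[
\eta_p=-\Phi e_p,\qquad\eta_i=\tfrac12(Y_eh_p-Y_he_p),\qquad\eta_j=-\eta_i-\eta_p,
\]
and $\eta_l=0$ for all other $l$. Then $\sum_l\eta_l=0$ and $[e,\eta_l]=0$ for all $l$. Hence the skew-symmetric matrix with entries $[e_l,\eta_{l'}]-[e_{l'},\eta_l]$ has zero row sums, and it is supported on $\{i,j,p\}$. Its $(i,p)$ entry vanishes, because $[e_i,\eta_p]=-Y_ee_p=[e_p,\eta_i]$. So the whole matrix vanishes.

Let $Q=k[\lambda]/(\lambda^2)$. We have shown that the operators $e_l+\lambda\eta_l$ on $B\otimes Q$ commute, and their sum is $e$. Letting $y_l$ act as $e_l+\lambda\eta_l$ makes $B\otimes Q$ a graded $P\otimes Q$-module, which is generated by $1$ by Nakayama's lemma. Choose $\phi_l\in P_{d_l}$ such that $(e_l+\lambda\eta_l)^{d_l}(1)=-\lambda\phi_l$ in $B\otimes Q$. Then
\[
(P\otimes Q)/(y_1^{d_1}+\lambda\phi_1,\dots,y_N^{d_N}+\lambda\phi_N)\longrightarrow B\otimes Q
\]
is surjective. It is bijective, since the left side has length at most $2\dim B$.

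Next we extend $\omega$. Over $\mathcal O=k[\lambda]_{(\lambda)}$, the same forms $y_l^{d_l}+\lambda\phi_l$ define a flat family of complete intersections, and \eqref{eq:omega} is a linear system over $\mathcal O$. For all but finitely many values of $\lambda$ the images of these forms in $R$ lie in $\mathcal U$, and then the system has a non-zero solution by Lemma~\ref{lem:omega}. Hence it has a solution over $\mathcal O$ that is not divisible by $\lambda$. After scaling and reducing modulo $\lambda^2$, we obtain a solution $\omega+\lambda\omega'$ in $\bigwedge^2P_1^*\otimes B_s\otimes Q$.

As the action of $e$ is not deformed, the entries of $\omega'$ lie in $\mathcal I$. The coefficient of $\lambda$ in the last equation of \eqref{eq:omega} is $\sum_l\theta_l(e_l\omega'+\eta_l\omega)=0$. Applying $-f$ gives
\[
D\omega'+D'\omega=0,\qquad\text{where}\quad D=\sum_l\theta_lh_l,\quad D'=\sum_l\theta_l\eta_l',\quad\eta_l'=-[f,\eta_l].
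\]
We have $D^2=0$, and $D\omega=0$ by \eqref{eq:cyc}. Therefore
\[
0=(DD'+D'D)\omega=\sum_{l<l'}\theta_l\theta_{l'}\bigl([h_l,\eta'_{l'}]-[h_{l'},\eta'_l]\bigr)\omega .
\]
Only $l,l'\in\{i,j,p\}$ contribute to this sum. The coefficient of $\theta_i\theta_p\theta_a\theta_b$ thus shows that $[h_i,\eta'_p]-[h_p,\eta'_i]$ kills $\omega_{ab}$. Finally, $\eta'_p=-\Phi h_p$ and $\eta'_i=Y_fe_p-Y_ef_p$, so
\[
[h_i,\eta'_p]-[h_p,\eta'_i]=-Y_hh_p-2Y_fe_p-2Y_ef_p=-[C_{ip},\Phi].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vanish}
Suppose that $n\ge4$ and $2\le m_l\le s-2$ for all $l$. If $\omega\in\Omega(B)$ satisfies the equations in Lemma~\ref{lem:obstruction}, then $\omega=0$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and write $\pi_\nu=\pi^{ij}_\nu$ and $\mathcal I^\nu=\pi_\nu\mathcal I$. The hypothesis gives
\begin{equation}\label{eq:offdiag}
\pi_{\nu\pm2}\,C_{ip}\,\pi_\nu\,\omega_{ab}=0\qquad\text{for distinct }a,b,p\notin\{i,j\}.
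\end{equation}
We claim that $\pi_\nu\omega_{ab}=0$ whenever $\nu<m_i+m_j$ and $a,b\notin\{i,j\}$.

For $l\ne i,j$, realize $V_l$ as the polynomials of degree $\le m_l$ in a variable $z_l$, with $e_l=\partial_l=\partial/\partial z_l$ and $f_l=m_lz_l-z_l^2\partial_l$. Let $v_\nu$ be a lowest weight vector of $V(\nu)\subseteq V_i\otimes V_j$. For $w\in\mathcal I^\nu$, let $\widehat w$ be the coefficient of $v_\nu$ in the expansion of $w$ in a weight basis of $V(\nu)$. The map $w\mapsto\widehat w$ identifies $\mathcal I^\nu$ with the highest weight vectors of weight $\nu$ in $\bigotimes_{l\ne i,j}V_l$. These are the translation invariant forms of degree
\[
r=(2s-m_i-m_j-\nu)/2
\]
that have degree $\le m_l$ in each $z_l$. If $r<0$, then $\mathcal I^\nu=0$.

Let $\nu<m_i+m_j$. Then $f_iv_\nu\ne0$, since otherwise $f_i$ and $f_j$ both kill $v_\nu$, which forces $\nu=m_i+m_j$. As $f_iv_\nu$ is killed by $f_i+f_j$, it is a non-zero multiple of $v_{\nu+2}$. The only term of $C_{ip}w$ with weight $-\nu-2$ in $V_i\otimes V_j$ is $2f_iv_\nu\otimes e_p\widehat w$. Hence, up to a non-zero scalar,
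\begin{equation}\label{eq:partial}
\pi_{\nu+2}C_{ip}\colon\mathcal I^\nu\to\mathcal I^{\nu+2}\quad\text{is the map}\quad\widehat w\mapsto\partial_p\widehat w .
\end{equation}

Put $w_{ab}=\pi_\nu\omega_{ab}$. By \eqref{eq:offdiag} and \eqref{eq:partial}, $\widehat w_{ab}$ involves only $z_a$ and $z_b$, so it is a multiple of $(z_a-z_b)^r$. Since $N\ge5$, we can choose $p\notin\{i,j,a,b\}$. Equation \eqref{eq:cyc} with $\xi=f$ then reads
\[
m_pz_p\widehat w_{ab}+m_az_a\widehat w_{bp}+m_bz_b\widehat w_{pa}=0 .
\]
If $r\ne1$, the monomial $z_pz_a^r$ can occur only in the first term, so $w_{ab}=0$.

If $r=1$, then $m_i,m_j\le s-2$ gives $\nu-2\ge|m_i-m_j|$, so $V(\nu-2)$ occurs in $V_i\otimes V_j$. Since all $m_l\ge2$, the space $\mathcal I^{\nu-2}$ corresponds to all translation invariant quadratic forms, and $\partial_p$ maps these onto the translation invariant linear forms. By \eqref{eq:partial}, $\pi_\nu C_{ip}\colon\mathcal I^{\nu-2}\to\mathcal I^\nu$ is surjective. Give $B$ the tensor product of non-degenerate invariant bilinear forms on the $V_l$. Then $C_{ip}$ and the projections are self-adjoint, and the form is non-degenerate on $\mathcal I^\nu$ and on $\mathcal I^{\nu-2}$. So the adjoint map $\pi_{\nu-2}C_{ip}\colon\mathcal I^\nu\to\mathcal I^{\nu-2}$ is injective, and \eqref{eq:offdiag} gives $w_{ab}=0$. This proves the claim.

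Now let $\omega_{ab}\ne0$, and let $S$ be the complement of $\{a,b\}$. The claim gives $C_{ij}\omega_{ab}=m_im_j\omega_{ab}$ for all distinct $i,j\in S$. Hence the Casimir operator $h^2+2ef+2fe$ of $\bigotimes_{l\in S}V_l$ acts on $\omega_{ab}$ by
\[
\sum_{l\in S}m_l(m_l+2)+2\sum_{\substack{i,j\in S\\ i<j}}m_im_j=m(S)\bigl(m(S)+2\bigr).
\]
So $\omega_{ab}$ is an invariant of $V(m(S))\otimes V_a\otimes V_b$. This requires $m(S)\le m_a+m_b$, that is, $m_a+m_b\ge s$.

Consider the graph on $\{1,\dots,N\}$ whose edges are the pairs $\{a,b\}$ with $\omega_{ab}\ne0$. It has no two disjoint edges, because $N\ge5$ and $t=2s$. It has no vertex of degree one, because $\sum_b\omega_{ab}=0$. If $\omega\ne0$, its edges therefore form a triangle. Take an edge $\{a,b\}$ and a vertex $p$ outside the triangle. Then \eqref{eq:cyc} gives $\xi_p\omega_{ab}=0$ for all $\xi$. This is impossible, since $V_p$ has no non-zero invariants.
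\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1) By Lemma~\ref{lem:koszul} and semicontinuity, it suffices to find one point of $\mathcal U$ with $\beta_{2,s+2}=0$. Suppose that there is none. By Corollary~\ref{cor:level} we then have $\mu_0=1$, so $\Omega(B)$ is a line. No exponent equals $2$, since in that case $m_1=1$ and $m_j\le s-2$ would give $\mu_0=0$. Now Lemmas~\ref{lem:obstruction} and~\ref{lem:vanish} give a contradiction.

(2) Let $g_1,\dots,g_N$ be the generic forms, and put $J'=(g_j:j\ne u)$ and $G'=J':(g_u)$. The complete intersection $R/J'$ has socle degree $s+1$, so $R/G'$ is Gorenstein with socle degree $1$. In suitable coordinates, $G'=(x_1,\dots,x_{n-1},x_n^2)$. Also $G'/J'\cong(A')^\vee(-s-1)$.

Since $J'$ contains no linear form, the one-dimensional space $\cT_{n-1,0}(R/G')$ embeds in $\cT_{n-2,1}(G'/J')\cong\cT_{2,s}(A')^*$. Together with $\mu_0\le1$ and semicontinuity, this gives $\beta_{2,s+2}(A')=1$.

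If some $d_i=2$, then $\mu_2=0$, and $A'$ is level by semicontinuity. Otherwise $J'$ contains no quadric, so $x_n^2$ is a minimal generator of $G'/J'$. Dually, $A'$ has socle in degree $s-1$, and this part of the socle has dimension one by Lemma~\ref{lem:koszul}.
\end{proof}

We now drop the assumption \eqref{eq:standing}.

\begin{corollary}
Let $n\ge4$ and $2\le d_1\le\dots\le d_{n+1}$. A generic ideal of $R$ generated by forms of these degrees is level, unless $d_1\ge3$ and $d_{n+1}=d_1+\dots+d_n-n-1$. In that case it is not level.
\end{corollary}

\begin{proof}
The stated equality holds exactly when $t$ is even and $d_{n+1}=t/2$. If \eqref{eq:standing} holds, apply Theorem~\ref{thm:generic}. If it fails, the ideal is level by the results recalled in Section~2.
\end{proof}

\begin{corollary}
The Betti numbers of five generic forms in four variables are determined for all degrees: under \eqref{eq:standing} they follow from Lemma~\ref{lem:koszul}, Theorem~\ref{thm:generic} and the Hilbert series. If the five degrees are equal, the minimal free resolution has no redundant summands.
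\end{corollary}

\begin{proof}
The cases outside \eqref{eq:standing} were recalled in Section~2. Under \eqref{eq:standing}, rows $\le s-2$ are known, and $\beta_{0,s}=\beta_{1,s+1}=0$. Theorem~\ref{thm:generic} gives $\beta_{2,s+2}$ and $\beta_{4,s+3}$. In each degree $j$ at most one number $\beta_{i,j}$ is then unknown, and it is read off from $[T^j](1-T)^4H(T)$.

Let all degrees equal $d$. For even $d$ the last statement is in \cite{MM}. For odd $d\ge3$ we have $s=5(d-1)/2$ and $2d\le s+1$, so Theorem~\ref{thm:generic}(1) applies. The generators of the first, second, third and fourth free modules have degrees in
\[
\{d\},\qquad\{2d,\,s+1\},\qquad\{s+2,\,s+3\},\qquad\{s+4\},
\]
respectively, and these sets are disjoint.
\end{proof}

\end{document}
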